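\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{cite,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Hs{\mathcal{H}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\HH{\mathscr{H}}
\def\VV{\mathscr{V}}
\def\DD{\mathfrak{D}}
\def\ZZ{\mathfrak{Z}}
\newcommand{\Ker}[1]{\operatorname{Ker}(#1)}
\newcommand{\Ran}[1]{\operatorname{Ran}(#1)}
\newcommand{\TRan}[1]{\widetilde{\operatorname{Ran}}(#1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\def\unitary{\preccurlyeq}
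\def\quasi{\preccurlyeq_{q}}

\begin{document}

\title[Partial isometries and division with remainder]
{Partial Isometries, Multipliers, and\\ Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Martin, and Ross proved that two pre-orders on the completely
non-unitary partial isometries are governed by multipliers between Hilbert
spaces of analytic functions. This paper gives a short, self-contained proof.
The function attached to a vector is its remainder on division by $V-zI$, and
an intertwining operator respects this division. The argument needs only the
Neumann series and the closed graph theorem, yields a formula for the
multiplier, and allows infinite or unequal deficiency indices. We apply it to
the equivalence classes of the two pre-orders.

\vspace{5mm}\noindent{\it Key words and phrases}: partial isometries,
pre-orders, multipliers, model spaces, de Branges--Rovnyak spaces
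\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Garcia, Martin, and Ross
\cite{GMR} that turns the comparison of two partial isometries into a question
about multipliers of analytic functions.

To be precise, for $n\in\N\cup\{\infty\}$ let $\VV_n$ be the class of
completely non-unitary partial isometries $V$ for which $\Ker{V}$ and
$\Ker{V^*}$ both have dimension $n$. Given partial isometries $A$ on $\Hs_A$
and $B$ on $\Hs_B$, call a bounded operator $X:\Hs_A\to\Hs_B$ an
\emph{intertwiner} from $A$ to $B$ if
\begin{equation}\label{intertwiner}
Xg\in\Ker{B}^\perp\quad\text{and}\quad XAg=BXg
\qquad\text{for all } g\in\Ker{A}^\perp .
\end{equation}
The case $X=I$ is the partial order of Halmos and McLaughlin \cite{HM}.
Following \cite{GMR}, write $A\quasi B$ if there is an injective intertwiner,
and $A\unitary B$ if there is an isometric one.

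Building on work of Liv\v{s}ic \cite{Livsic} and Kre\u{\i}n \cite{Krein}, the
paper \cite{GMR} represents each $V\in\VV_n$ as multiplication by $z$ in a
Hilbert space $\HH_V$ of analytic functions on $\C\setminus\T$, where $\T$ is
the boundary of the unit disk $\D$. Its main result
\cite[Theorems 8.1 and 8.2]{GMR} says that (i) $A\quasi B$ exactly when some
injective multiplier takes $\HH_A$ into $\HH_B$; (ii) $A\unitary B$ exactly
when some isometric multiplier does. The word ``injective'' is left implicit
in that statement, but it is used in the proof and cannot be dropped
(Example \ref{sharp}).

The only earlier proof we know is the original one
\cite[Sections 3 and 8]{GMR}. It chooses a unitary extension of $V$ and uses
its resolvent to parametrize the defect spaces of the M\"obius transforms of
$V$. That these spaces span, and that the initial space of $V$ becomes the
whole domain of multiplication by $z$, are carried over by the Cayley
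transform from the theory of simple symmetric operators \cite[Section 2]{AMR}.
The multiplier is then found, one point at a time, from the action of $X^*$ on
reproducing kernels.

Our approach uses no unitary extension, symmetric operator, or kernel
function. One Neumann series shows that every $f\in\Hs_A$ can be divided by
$A-zI$:
$$f=(A-zI)g+\wh f(z),\qquad g\in\Ker{A}^\perp,$$
with a remainder $\wh f(z)$ in $\Ker{A^*}$ if $|z|<1$ and in $\Ker{A}$ if
$|z|>1$. Applying an intertwiner $X$, we see that $Xf$ and $X\wh f(z)$ leave
the same remainder on division by $B-zI$. So the multiplier is the operation
``apply $X$, then take the remainder.'' Its values are bounded and depend
analytically on $z$ by inspection, whatever the deficiency indices. The proof,
including the construction of $\HH_V$, occupies Sections
\ref{S-PI}--\ref{S-mult}.

The ingredients have a long history. Projecting onto a fixed subspace along the
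range of $V-zI$ is Kre\u{\i}n's method of representation \cite{Krein}. The
resolvent formulas below appear in the de Branges--Rovnyak model
\cite{dBR,BB} and, on the disk, in the models of Shimorin \cite{Shimorin} and
of Martin and Ramanantoanina \cite{MR}. Commutants in Shimorin's model are
described by multipliers in \cite{DPP}, and a vector bundle model that avoids
dilations is given in \cite{Wang}. Proposition \ref{graph} is an argument from
\cite{AMR} carried out at the origin, and the passage from multipliers to
intertwiners is essentially that of \cite{GMR}. Our contribution is to derive
both the model and the multiplier from the same division.

When the characteristic function of $V$ is inner, $\HH_V$ can be replaced by a
classical model space, whose multipliers are studied in \cite{Crofoot,FHR}.
The last two sections, which the main proof does not use, recover this fact
and apply it. We prove, for finite $n$, a theorem on equivalence classes that
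is stated without proof in \cite{GMR}, and we show that it fails for general
characteristic functions, even when $n=1$.

\section{Partial isometries}\label{S-PI}

All Hilbert spaces are complex and separable, and $\C^\infty$ means $\ell^2$.
A bounded operator $V$ on $\Hs$ is a \emph{partial isometry} if it is isometric
on its \emph{initial space} $\Ker{V}^\perp$. Then $V^*$ is a partial isometry
too, and $V^*V$ and $VV^*$ are the orthogonal projections onto
$\Ran{V^*}=\Ker{V}^\perp$ and $\Ran{V}=\Ker{V^*}^\perp$. The \emph{defect
spaces} of $V$ are $\Ker{V}$ and $\Ker{V^*}$, and their dimensions are its
\emph{deficiency indices}. One calls $V$ \emph{completely non-unitary} if it
is unitary on no nonzero reducing subspace.

\begin{Definition}
For $z\in\C\setminus\T$, put $\TRan{V-zI}:=(V-zI)\Ker{V}^\perp$ and
\begin{align*}
E_V(z)&:=(I-VV^*)(I-zV^*)^{-1}, & \DD_V(z)&:=\Ker{V^*} & &\text{if } |z|<1,\\
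E_V(z)&:=(I-V^*V)(I-z^{-1}V)^{-1}, & \DD_V(z)&:=\Ker{V} & &\text{if } |z|>1.
\end{align*}
\end{Definition}

Since $\|V\|\leqslant1$, the inverses are given by Neumann series and $E_V$ is
analytic.

\begin{Proposition}[Division with remainder]\label{division}
For each $z\in\C\setminus\T$ there is a direct, not necessarily orthogonal,
decomposition
$$\Hs=\TRan{V-zI}\dotplus\DD_V(z),$$
and $E_V(z)$ is the projection onto the second summand along the first.
\end{Proposition}

\begin{proof}
Let $|z|<1$. The invertible operator $I-zV^*$ fixes each vector of
$\Ker{V^*}$ and sends $Vg$ to $(V-zI)g$ for $g\in\Ker{V}^\perp$. It therefore
carries $\Hs=\Ran{V}\oplus\Ker{V^*}$ to the stated decomposition, and $E_V(z)$
is zero on the first summand and the identity on the second.

For $|z|>1$, apply this to $V^*$ and $1/z$. The identity
$(V-zI)g=-z(V^*-z^{-1}I)Vg$, for $g\in\Ker{V}^\perp$, shows that
$\TRan{V^*-z^{-1}I}=\TRan{V-zI}$.
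\end{proof}

\begin{Proposition}\label{separation}
If $V$ is completely non-unitary and $E_V(z)f=0$ for all
$z\in\C\setminus\T$, then $f=0$.
\end{Proposition}

\begin{proof}
By the two Neumann series, such vectors form the closed subspace
$$\M=\{f: V^{*k}f\in\Ran{V}\text{ and }V^kf\in\Ran{V^*}
\text{ for all }k\geqslant0\}.$$
For $f\in\M$, the case $k=0$ gives $VV^*f=V^*Vf=f$. Hence
$V^{*k}Vf=V^{*(k-1)}f$ for $k\geqslant1$, and so $Vf\in\M$. By symmetry
$V^*f\in\M$. Thus $\M$ reduces $V$ to a unitary operator, and $\M=\{0\}$.
\end{proof}

\begin{Example}
Let $\Hs$ be the space of polynomials with orthonormal basis $1,t,\dots,t^m$,
and let $Vt^k=t^{k+1}$ for $k<m$ and $Vt^m=0$. For $|z|<1$, Proposition
\ref{division} is the remainder theorem $f(t)=(t-z)g(t)+f(z)$.
\end{Example}

\section{Abstract model spaces}\label{S-model}

Let $V$ be a completely non-unitary partial isometry on $\Hs$.

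\begin{Definition}
The \emph{standard model space} of $V$ is the space $\HH_V$ of functions
$$\wh f(z):=E_V(z)f\in\DD_V(z),\qquad f\in\Hs,\quad z\in\C\setminus\T,$$
with the norm $\|\wh f\,\|:=\|f\|$.
\end{Definition}

The norm is well defined by Proposition \ref{separation}. Thus $\HH_V$ is a
Hilbert space of analytic functions, and evaluation at $z$ is a bounded map of
$\HH_V$ onto $\DD_V(z)$.

\begin{Proposition}\label{graph}
For $g,h\in\Hs$, we have $\wh h=z\wh g$ if and only if $g\in\Ker{V}^\perp$ and
$h=Vg$.
\end{Proposition}

\begin{proof}
If $g\in\Ker{V}^\perp$, then $E_V(z)(V-zI)g=0$, that is, $\wh{Vg}=z\wh g$.
Conversely, if $\wh h=z\wh g$, then $\wh h(0)=0$, so $h=Vu$ for some
$u\in\Ker{V}^\perp$. Now $z\wh u=\wh h=z\wh g$, whence $u=g$.
\end{proof}

In other words, the unitary map $f\mapsto\wh f$ carries $V$ to the partial
isometry $\ZZ_V$ that multiplies by $z$ on $\{F\in\HH_V: zF\in\HH_V\}$ and
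vanishes on the orthogonal complement.

The results of \cite{GMR} allow a choice of model, so we check that the choice
is immaterial. A \emph{model} for $V\in\VV_n$ is an anti-analytic function
$\Gamma$ on $\C\setminus\T$ such that each $\Gamma(z)$ is a bounded linear
bijection of $\C^n$ onto $\TRan{V-zI}^\perp\subset\Hs$. (The further
conditions listed in \cite{AMR,GMR} will not be needed.) Its \emph{abstract
model space} $\HH_{V,\Gamma}$ consists of the functions
$z\mapsto\Gamma(z)^*f$, with norm $\|f\|$. Once both defect spaces are
identified with $\C^n$, the standard model space is the case
$\Gamma(z)=E_V(z)^*$.

\begin{Proposition}\label{change}
For every model $\Gamma$ there is an analytic operator-valued function $W$,
with analytic inverse, such that $F\mapsto WF$ is unitary from $\HH_V$ onto
$\HH_{V,\Gamma}$.
\end{Proposition}

\begin{proof}
The operator $\Gamma(z)^*$ maps onto $\C^n$, and its kernel is the closed
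subspace $\TRan{V-zI}=\Ker{E_V(z)}$. By Proposition \ref{division}, its
restriction $W(z)$ to $\DD_V(z)$ is invertible and
$\Gamma(z)^*f=W(z)\wh f(z)$. Since $\DD_V(z)$ is locally constant, $W$ is
analytic, and hence so is $W^{-1}$.
\end{proof}

\section{Partial orders and multipliers}\label{S-mult}

In this section $A$ and $B$ are completely non-unitary partial isometries with
arbitrary deficiency indices. Each of $\HH_A$ and $\HH_B$ may be the standard
model space or any abstract model space, and $\wh f$ denotes the function that
represents $f$ there.

\begin{Definition}
A \emph{multiplier} from $\HH_A$ to $\HH_B$ is an analytic function $R$ on
$\C\setminus\T$, with bounded operators as values, such that
$R\HH_A\subset\HH_B$. It is called \emph{injective}, \emph{isometric}, or
\emph{onto} when the map $F\mapsto RF$ is.
\end{Definition}

\begin{Theorem}\label{main}
A map $X:\Hs_A\to\Hs_B$ is an intertwiner from $A$ to $B$ if and only if there
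is a multiplier $R$ from $\HH_A$ to $\HH_B$ such that
\begin{equation}\label{symbol}
\wh{Xf}=R\wh f,\qquad f\in\Hs_A.
\end{equation}
For the standard model spaces, $R(z)=E_B(z)X|_{\DD_A(z)}$.
\end{Theorem}

\begin{proof}
By Proposition \ref{change} we may use the standard model spaces.

Let $X$ be an intertwiner. Given $f$ and $z$, divide to get
$f=(A-zI)g+\wh f(z)$ with $g\in\Ker{A}^\perp$. By \eqref{intertwiner},
$$Xf=(B-zI)Xg+X\wh f(z),\qquad Xg\in\Ker{B}^\perp.$$
Applying $E_B(z)$ removes the first term on the right and leaves
$\wh{Xf}(z)=E_B(z)X\wh f(z)$. This is \eqref{symbol} with the stated $R$,
which is analytic because $E_B$ is.

Conversely, suppose that \eqref{symbol} holds. Then $X$ is linear. Its graph is
closed because evaluations are continuous, so $X$ is bounded. For
$g\in\Ker{A}^\perp$ we have
$$\wh{XAg}=R\,\wh{Ag}=zR\,\wh g=z\,\wh{Xg},$$
which is \eqref{intertwiner} by Proposition \ref{graph}.
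\end{proof}

\begin{Theorem}[Garcia--Martin--Ross]\label{GMRthm}
The following are equivalent:
\begin{enumerate}
\item $A\quasi B$;
\item $\ZZ_A\quasi\ZZ_B$;
\item some injective multiplier takes $\HH_A$ into $\HH_B$.
\end{enumerate}
The same is true with $\unitary$ in place of $\quasi$ and ``isometric'' in
place of ``injective.''
\end{Theorem}

\begin{proof}
Both relations are invariant under unitary equivalence, so (1) and (2) are
equivalent. Every multiplier $R$ defines a map $X$ by \eqref{symbol}, and $X$
is injective or isometric exactly when $R$ is. So (1) and (3) are equivalent
by Theorem \ref{main}.
\end{proof}

This completes the proof of the main result. The companion criterion for
unitary equivalence, stated in the introduction of \cite{GMR}, follows as well.

\begin{Corollary}\label{unitaryeq}
The operators $A$ and $B$ are unitarily equivalent if and only if there is an
isometric multiplier with invertible values from $\HH_A$ onto $\HH_B$. If
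$A,B\in\VV_n$ with $n<\infty$, the words ``with invertible values'' may be
omitted.
\end{Corollary}

\begin{proof}
If $X$ is unitary and $XA=BX$, then $X$ and $X^{-1}$ are intertwiners. Their
multipliers are pointwise inverses of each other, since evaluations are onto.

Conversely, an isometric onto multiplier $R$ gives a unitary intertwiner $X$.
The inclusion $X\Ker{A}^\perp\subset\Ker{B}^\perp$ is an equality if $R$ has
invertible values, since then $X^{-1}$ is the intertwiner given by $R^{-1}$.
It is also an equality if both sides have the same finite codimension. In
either case $X\Ker{A}=\Ker{B}$, and so $XA=BX$ on all of $\Hs_A$.
\end{proof}

\begin{Example}\label{sharp}
Neither qualification above can be dropped. Let $N$ be the operator on $\C^2$
with $N\mathbf e_1=\mathbf e_2$ and $N\mathbf e_2=0$.
\begin{enumerate}
\item The zero multiplier always exists, and even a nonzero one does not force
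$A\quasi B$. The operators $A=N\oplus0$ on $\C^2\oplus\C$ and $B=0$ on $\C^2$
lie in $\VV_2$. Every linear map $\C^3\to\C^2$ that vanishes on the first
summand is an intertwiner, but no linear map $\C^3\to\C^2$ is injective.
\item The operators $A=0$ and $B=N\oplus N\oplus\cdots$ on $\ell^2$ lie in
$\VV_\infty$ and are not unitarily equivalent. The identity is an intertwiner
from $A$ to $B$, so there is an isometric multiplier from $\HH_A$ onto $\HH_B$.
\end{enumerate}
\end{Example}

\section{The Liv\v{s}ic characteristic function}\label{S-char}

We return to the standard model space and regard $E_V(z)$, for $z\in\D$, as an
operator into $\Ker{V^*}$. The \emph{characteristic function} of $V\in\VV_n$ is
$$w_V(z):=zE_V(z)|_{\Ker{V}},\qquad z\in\D.$$
This is the formula of Sz.-Nagy and Foia\c{s} \cite[Chapter VI]{NF} for
Liv\v{s}ic's function. It is also the formula of \cite[Section 4]{GMR} with the
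choice $j_z=E_V(z)^*$.

\begin{Proposition}\label{kernel}
For $z,\lambda\in\D$,
$$E_V(z)E_V(\lambda)^*=\frac{I-w_V(z)w_V(\lambda)^*}{1-z\overline\lambda}.$$
\end{Proposition}

\begin{proof}
Call the left side $K$. Proposition \ref{division} gives
$E_V(z)V=zE_V(z)V^*V$. Multiplying by the adjoint of the same identity at
$\lambda$, we get
$$K-I=E_V(z)VV^*E_V(\lambda)^*
=z\overline\lambda\,E_V(z)V^*VE_V(\lambda)^*
=z\overline\lambda K-w_V(z)w_V(\lambda)^*.$$
Now solve for $K$.
\end{proof}

By definition, the de Branges--Rovnyak space $\HH(w_V)$ is the space with this
reproducing kernel. Hence $Q_Vf:=\wh f\,|_\D$ defines a coisometry of $\Hs$
onto $\HH(w_V)$. We use two standard facts about these spaces. If $\Theta$ is
\emph{inner}, meaning that its boundary values are isometries almost
everywhere, then $\HH(\Theta)$ is the model space
$\K_\Theta=H^2_{\C^n}\ominus\Theta H^2_{\C^n}$ with the Hardy space norm. If
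$b$ is an extreme point of the unit ball of scalar $H^\infty$ and $b(0)=0$,
then $b/z$ has norm one in $\HH(b)$ \cite[Chapter V]{Sarason}.

\begin{Corollary}\label{disk}
If $V\in\VV_n$ and $w_V$ is inner or a scalar extreme point, then $Q_V$ is
unitary. For two such operators $A$ and $B$, Theorems \ref{main} and
\ref{GMRthm} hold for multipliers on $\D$ from $\HH(w_A)$ to $\HH(w_B)$.
\end{Corollary}

\begin{proof}
For $e\in\Ker{V}$, the function $Q_Ve=w_Ve/z$ has norm $\|e\|$, so
$e\perp\Ker{Q_V}$. Thus $\Ker{Q_V}$ lies in $\Ker{V}^\perp$, and it is
invariant under $V$ by Proposition \ref{graph}. For $f\in\Ker{Q_V}$ it follows
that $(I-V^*V)V^kf=0$ for all $k\geqslant0$. So $\wh f$ vanishes outside the
disk too, and $f=0$.

Since $\wh f\,|_\D$ determines $f$, the proofs of Proposition \ref{graph} and
of the two theorems, for the standard model spaces, apply unchanged with $\D$
in place of $\C\setminus\T$.
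\end{proof}

When $n=1$, a multiplier on $\D$ is injective as soon as it is not identically
zero.

\section{Equivalence classes}

Write $A\sim B$ if $A\unitary B\unitary A$, and $A\sim_qB$ if
$A\quasi B\quasi A$. For $n=1$ and inner characteristic functions, these
relations are determined in \cite[Theorems 9.1 and 9.3]{GMR} by means of
Crofoot's theorem \cite{Crofoot} that only constants multiply a scalar model
space into itself. The result for $\sim$ and general $n$ is stated in
\cite[Theorem 9.2]{GMR}, where a longer proof based on \cite{Martin} is
mentioned but omitted. Taking traces gives a substitute for Crofoot's theorem,
after which the scalar argument goes through.

\begin{Proposition}\label{trace}
Suppose that $A\in\VV_n$, $n<\infty$, and $\Theta=w_A$ is inner. Then every
injective intertwiner $T$ from $A$ to itself is invertible.
\end{Proposition}

\begin{proof}
By Corollary \ref{disk}, $T$ acts on $\K_\Theta$ as multiplication by an
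$n\times n$ matrix function $R$. The columns of $I$ and of $\Theta/z$ lie in
$\K_\Theta$, being the images under $Q_A$ of bases of the two defect spaces.
Hence so do the columns of $R$ and of $R\Theta/z$. In particular, $R$ has
entries in $H^2$. Since the columns of $R\Theta/z$ are orthogonal to
$\Theta H^2_{\C^n}$, the entries of $\Theta^*R\Theta$ on $\T$ are complex
conjugates of $H^2$ functions. But $\tr R=\tr(\Theta^*R\Theta)$ almost
everywhere on $\T$, so $\tr R$ is constant.

The same holds for each multiplier $R^k$. By Newton's identities, the
characteristic polynomial $p$ of $R(z)$ does not depend on $z$, and $p(T)=0$ by
the Cayley--Hamilton theorem. As $T$ is injective, we may cancel powers of $T$
to obtain a polynomial $q$ with $q(T)=0$ and $q(0)\neq0$. So $T$ is invertible.
\end{proof}

\begin{Theorem}\label{classes}
Suppose that $A,B\in\VV_n$, $n<\infty$, and $w_A$ is inner. Then
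\begin{enumerate}
\item $A\sim_qB$ if and only if some invertible intertwiner from $A$ to $B$
maps $\Ker{A}^\perp$ onto $\Ker{B}^\perp$;
\item $A\sim B$ if and only if $A$ and $B$ are unitarily equivalent.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $X$ and $Y$ be injective intertwiners from $A$ to $B$ and from $B$ to $A$.
By Proposition \ref{trace}, $YX$ is invertible. So $Y$ is onto, and therefore
$Y$ and $X$ are invertible. Comparing codimensions gives
$X\Ker{A}^\perp=\Ker{B}^\perp$. If $X$ is isometric, then it is unitary, so
$X\Ker{A}=\Ker{B}$ and $XA=BX$. For the converses, note that the inverse of the
given operator is again an intertwiner.
\end{proof}

Timotin \cite[Example 4.5]{Timotin} showed that (2) fails for $n=\infty$. It
also fails if we drop the assumption that $w_A$ is inner.

\begin{Example}\label{Jacobi}
Let $\mathbf e_0,\mathbf e_1,\dots$ be the standard basis of $\ell^2$ and let
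$L=\mathbf e_0^\perp$. Let $J_1$ and $J_2$ be the self-adjoint tridiagonal
matrices with zero diagonal and with off-diagonal entries $1,2,1,2,\dots$ and
$2,1,2,1,\dots$, respectively. Define a partial isometry $V_k$ with initial
space $(J_k+iI)L$ by
$$V_k(J_k+iI)x=(J_k-iI)x,\qquad x\in L.$$
Its deficiency indices are $(1,1)$ because $J_k\pm iI$ are invertible. If $\M$
reduces $V_k$ to a unitary operator, then $\M$ lies in the initial space and
reduces the unitary $(J_k-iI)(J_k+iI)^{-1}$. Hence $\M$ reduces $J_k$, and
$\M=(J_k+iI)^{-1}\M\subset L$. Since $\mathbf e_0$ is cyclic for $J_k$, we get
$\M=\{0\}$. Thus $V_k\in\VV_1$.

The shift $S\mathbf e_j=\mathbf e_{j+1}$ maps $L$ into $L$, and on $L$ it
satisfies $SJ_1=J_2S$ and $SJ_2=J_1S$. So $S$ is an isometric intertwiner in
both directions, and $V_1\sim V_2$.

Suppose that $U$ is unitary and $UV_1=V_2U$. For $x\in L$, the operators
$I-V_k$ and $I+V_k$ send $(J_k+iI)x$ to $2ix$ and $2J_kx$. It follows that
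$UL=L$ and $UJ_1=J_2U$ on $L$. Then $U\mathbf e_0$ is a unimodular multiple of
$\mathbf e_0$, so the two functionals
$x\mapsto\langle J_kx,\mathbf e_0\rangle$ on $L$ have equal norms. But their
norms are $1$ and $2$. Hence $V_1$ and $V_2$ are not unitarily equivalent.
\end{Example}

\begin{Remark}
Timotin \cite[Theorem 4.4]{Timotin} proved that two completely non-unitary
contractions with finite defect are unitarily equivalent if each is unitarily
equivalent to a restriction of the other to an invariant subspace. This neither
contradicts Example \ref{Jacobi} nor contains Theorem \ref{classes}. His
relation asks that $XA=BX$ on the whole space. Although it is identified with
$\unitary$ in \cite[Section 3]{Timotin}, it is strictly stronger. To see this,
take $N$ from Example \ref{sharp} and define $B$ on $\C^3$ by
$$B\mathbf e_1=\mathbf e_2,\qquad
B\mathbf e_2=(\mathbf e_1+\mathbf e_3)/\sqrt2,\qquad B\mathbf e_3=0.$$
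This partial isometry has eigenvalues $0$ and $\pm2^{-1/4}$, so it lies in
$\VV_1$. The inclusion of $\C^2$ in $\C^3$ shows that $N\unitary B$. However,
$\Ker{B^2}$ is one-dimensional, so no injective $X$ satisfies $XN=BX$.
\end{Remark}

\end{document}
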